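\documentclass[10pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}

\title{Exact shape of the support and nodal levels for a sublinear equation\\ with a sharp change of sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the equation $-\Delta u=(\chi_\Omega-\chi_{\rn\setminus\Omega})|u|^{p-2}u$ in $\rn$, where $\Omega$ is bounded and smooth, $N\ge3$ and $1\le p<2$. As $p\to2^-$, we locate the free boundary of the ground state up to an error $o(1)$, prove that the support is smooth and convex, and find the optimal bound for its deviation from a ball. We obtain a least energy nodal solution and a nodal solution of mountain pass type without assuming that $\Omega$ is connected. We also answer two questions of Clapp, Salda\~na and Schiera. If $\Omega$ is a ball or an annulus, the two kinds of nodal solutions coincide for every $p\in[1,2)$. For arbitrary $\Omega$ they coincide when $p$ is close to $2$ and, after rescaling, their limit points are second eigenfunctions.

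\medskip
\noindent\textbf{Mathematics Subject Classification:} 35J61, 35R35 (primary), 35J20, 35B06, 35B40 (secondary).

\medskip
\noindent\textbf{Keywords:} Sublinear indefinite problems, free boundary asymptotics, nodal solutions, mountain pass level.
\end{abstract}

\section{Introduction}

Fix $N\ge3$ and a nonempty bounded open set $\Omega\subset\rn$ with smooth boundary, possibly disconnected, and put $Q:=\chi_\Omega-\chi_{\rn\setminus\Omega}$. This paper concerns the problem
\begin{equation}\label{P}
-\Delta u=Qf_p(u),\qquad u\in X^p:=D^{1,2}(\rn)\cap L^p(\rn),
\end{equation}
where $f_p(t):=|t|^{p-2}t$ for $p\in(1,2)$ and $f_1:=\sgn$, with $f_p(0)=0$. Its energy is
\[
I_p(u):=\frac12\|u\|^2-\frac1p\int Q|u|^p,\qquad \|u\|^2:=\int|\nabla u|^2 .
\]
Integrals without a domain are taken over $\rn$.

Equations with this coefficient arise in models for optical waveguides and for populations attracted to a region; see \cite{CSS} and its references. In the sublinear range, Clapp, Salda\~na and Schiera \cite[Theorem 1.1]{CSS} proved that all solutions are compactly supported and that $I_p$ has exactly one nonnegative minimizer, the ground state $w_p$. For $\Omega\subset B_R(0)$ and $p$ near $2$ they showed that
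\begin{equation}\label{old}
\partial\{w_p>0\}\subset\{r_p\le|x|\le r_p+2R\},
\end{equation}
where $r_p\to\infty$ at an unspecified rate. They also studied the levels
\[
c_{nod}:=\inf\{I_p(u):u\text{ is a sign-changing solution of \eqref{P}}\},\qquad c_{mp}:=\inf_\sigma\max_{[0,1]}I_p\circ\sigma,
\]
where $\sigma$ runs over the paths in $X^p$ from $-w_p$ to $w_p$. A nodal solution with energy $c_{nod}$ is a \emph{least energy nodal solution}, and a critical point with energy $c_{mp}$ is of \emph{mountain pass type}. For connected $\Omega$ they found nodal solutions of both kinds, and they showed that $c_{nod}<c_{mp}$ for some dumbbells. They conjectured that the two kinds coincide when $\Omega$ is a ball, and asked whether both converge to a second eigenfunction as $p\to2^-$ \cite[Open Questions 1 and 2]{CSS}.

The eigenvalue problem in question is
\begin{equation}\label{E}
-\Delta\psi=\Lambda Q\psi,\qquad\psi\in H^1(\rn),\quad\Lambda>0 .
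\end{equation}
It was analyzed by Clapp, Morales-Encinos, Salda\~na and Soares \cite{CMSS}. Let $\Lambda_1<\Lambda_2$ be its first two eigenvalues. We call an eigenfunction $\psi$ \emph{normalized} if
\[
\int Q\psi^2\ln|\psi|=0 .
\]
Since $\int Q\psi^2>0$, every eigenfunction has exactly one normalized positive multiple. Let $\phi$ be the positive normalized first eigenfunction, and set $k:=\sqrt{\Lambda_1}$.

Our main result replaces \eqref{old} by an exact expansion, removes the connectedness assumption, and answers both questions.

\begin{theorem}\label{thm:main}
There is $p_0=p_0(\Omega)\in(1,2)$ such that the following statements hold.
\begin{enumerate}
\item For $p\in(p_0,2)$, the support of $w_p$ is convex and has a $C^\infty$ boundary. As $p\to2^-$, uniformly for $x\in\partial\{w_p>0\}$,
\begin{equation}\label{exp}
k|x|=\frac{2}{2-p}-\frac{N-1}{2}\ln\frac{4\pi}{2-p}+\frac{N-2}{2}+\ln\Big(k^N\int_\Omega e^{k\,y\cdot x/|x|}\phi(y)\,dy\Big)+o(1).
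\end{equation}
\item For every $p\in[1,2)$, problem \eqref{P} has a least energy nodal solution and a nodal solution of mountain pass type.
\item For $p\in(p_0,2)$ one has $c_{nod}=c_{mp}$. If $p_n\to2^-$ and $u_n$ is a nodal solution at this level for $p=p_n$, then a subsequence of $\Lambda_2^{1/(2-p_n)}u_n$ converges in $H^1(\rn)$ and in $C^1_{loc}(\rn)$. The limit is a normalized second eigenfunction, and it maximizes $\|\cdot\|$ among all of these.
\item If $\Omega$ is a ball or an annulus, then $c_{nod}=c_{mp}$ for every $p\in[1,2)$, and the least energy nodal solutions are exactly the solutions of mountain pass type.
\end{enumerate}
\end{theorem}

We prove \eqref{exp} with explicit nonradial barriers for $w_p^{(2-p)/2}$, the power used in \cite{AP,Sp}. Convexity and smoothness are reduced to theorems in \cite{CS,AP,RR}.

The expansion tells how round the support is. Let $d_p$ be the infimum of the widths of the closed annuli, with arbitrary center, that contain $\partial\{w_p>0\}$. By \eqref{old}, $d_p\le2R$. The optimal bound is half of this.

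\begin{theorem}\label{thm:width}
As $p\to2^-$,
\[
d_p\to d(\Omega):=\min_{z\in\rn}\ \osc_{|\theta|=1}\ \frac1k\ln\int_\Omega e^{k\theta\cdot(y-z)}\phi(y)\,dy .
\]
\begin{enumerate}
\item If $\Omega$ lies in a ball of radius $R$, then $d(\Omega)<R$. No bound $cR$ with $c<1$ holds for all such $\Omega$.
\item If $\rn\setminus\overline\Omega$ is connected, then $d(\Omega)=0$ if and only if $\Omega$ is a ball.
\end{enumerate}
\end{theorem}

The result closest to statement 4 of Theorem~\ref{thm:main} is due to Bonheure, Moreira dos Santos, Parini, Tavares and Weth \cite{BMPTW}. They proved that the levels agree for Dirichlet problems in balls and annuli with a $C^1$ nonlinearity, which excludes $f_p$, and for Allen--Cahn type problems near the second eigenvalue. We take from them the idea of descending from an unstable nodal solution to $\pm w_p$. Their instability proof uses the linearized equation, which here is singular on $\{u=0\}$. We replace it by the first statement of the next theorem, which we obtain by sliding (in the spirit of \cite{BN}) along rotations. Recall that $u$ is \emph{foliated Schwarz symmetric} about a unit vector $e$ if it depends only on $|x|$ and $x\cdot e$ and is nondecreasing in the latter.

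\begin{theorem}\label{thm:radial}
Let $p\in[1,2)$ and let $\Omega$ be a ball or an annulus centered at the origin.
\begin{enumerate}
\item If $u\le z$ are solutions of \eqref{P}, both different from $\pm w_p$, then $u=z$.
\item Every least energy nodal solution is nonradial and foliated Schwarz symmetric.
\item For $p$ close to $2$, the least energy nodal solution is unique up to rotations and is odd with respect to a hyperplane.
\end{enumerate}
\end{theorem}

The method also applies to the sublinear Dirichlet problem of \cite{BMPTW}; see Remark~\ref{rem:dir}. A logarithmic selection of the limit, as in statement 3 of Theorem~\ref{thm:main}, was found for superlinear Dirichlet problems in \cite{BBGV}. We have not been able to settle the following.

\medskip
\textbf{Open Questions:}
\begin{enumerate}
\item Does statement 3 of Theorem~\ref{thm:radial} hold for all $p\in[1,2)$?
\item Is $c_{nod}=c_{mp}$ for all $p\in[1,2)$ when $\Omega$ is convex? The Dirichlet analogue is conjectured in \cite{BMPTW}.
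\end{enumerate}

Section~\ref{sec:vs} lists the known facts that we use and sets up two tools. Section~\ref{sec:gs} treats the support of the ground state, and Section~\ref{sec:nod} treats nodal solutions. The three theorems above are deduced in Section~\ref{sec:proofs}.

\section{The variational setting}\label{sec:vs}

We write $X,I,f,w$ for $X^p,I_p,f_p,w_p$, and set $\mu:=I(w)$ and $\eps:=2-p$. The norm of $X$ is $\|u\|_X:=\|u\|+|u|_p$, where $|\cdot|_p$ is the $L^p$-norm. Since $I(v)\ge\frac12\|v\|^2+\frac1p|v|_p^p-C\|v\|^p$, the sublevel sets of $I$ are bounded. Every solution satisfies
\begin{equation}\label{energy}
I(u)=-\frac{\eps}{2p}\|u\|^2=-\frac{\eps}{2p}\int Q|u|^p .
\end{equation}
For $c>\mu$, let $\cC^\pm(c)$ be the component of $\{I<c\}$ that contains $\pm w$. These sets are open and path connected, so they coincide if and only if $c>c_{mp}$.

We use the following facts from \cite{CSS}. For $p=1$, critical points and Palais--Smale sequences refer to Clarke's generalized gradient.
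\begin{itemize}
\item[(F1)] Solutions have compact support and lie in $W^{2,q}(\rn)$ for all $q<\infty$. For fixed $p$ they form a bounded subset of $C^{1,\alpha}(\overline\Omega)$ (Lemmas 3.2 and 3.3).
\item[(F2)] $w>0$ on $\overline\Omega$. There are finitely many nonnegative solutions, and each one other than $w$ vanishes on some component of $\Omega$ (Lemmas 3.5 and 3.10, Theorems 3.9 and 3.24).
\item[(F3)] If $v\ge0$, then $I\le I(v)$ along the path $((1-t)v^p+tw^p)^{1/p}$ (Lemma 3.8). Hence $v\in\cC^+(c)$ for all $c>I(v)$.
\item[(F4)] Critical points are solutions, $c_{mp}<0$, and $I$ satisfies the Palais--Smale condition at negative levels (Lemmas 2.2, 4.1 and 4.3).
\end{itemize}
From \cite{CMSS} we use that $\Lambda_1$ is simple, with a positive eigenfunction, that
\begin{equation}\label{L2}
\Lambda_2=\min\Big\{\|v\|^2:v\in H^1(\rn),\ \int Qv^2=1,\ \int Qv\phi=0\Big\},
\end{equation}
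and that the second eigenfunctions change sign. They span a finite-dimensional space $E_2$.

\subsection{A monotone iteration}

For $a\in L^2(\Omega)$, let $Sa$ be the unique minimizer in $X$ of the strictly convex functional
\[
\Phi_a(z):=\frac12\|z\|^2+\frac1p\int_{\rn\setminus\Omega}|z|^p-\int_\Omega az,
\]
and set $Tv:=S(f(v)|_\Omega)$ for $v\in X$. This is a form of the classical iteration of sub- and supersolutions.

\begin{lemma}\label{lem:T}
\begin{itemize}
\item[$(i)$] The fixed points of $T$ are the solutions of \eqref{P}. If $v\le\tilde v$ in $\Omega$, then $Tv\le T\tilde v$ in $\rn$. In particular, two solutions that are ordered in $\Omega$ are ordered in $\rn$.
\item[$(ii)$] $I(v+t(Tv-v))\le I(v)-\frac t2\|Tv-v\|^2$ for all $v\in X$ and $t\in[0,1]$.
\item[$(iii)$] $T$ maps bounded sets to relatively compact subsets of $X$. If $v_n\to u$ and $Tv_n\to u$ in $X$, then $u$ is a solution.
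\item[$(iv)$] For every $v\in X$, the sequence $(T^nv)$ has a limit point $v^*$ in $X$. It is a solution, $I(v^*)\le I(v)$, and $v$ and $v^*$ lie in the same component of $\{I<c\}$ for every $c>I(v)$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$: Let $\mathcal F(z):=\{f(z)\}$ if $p>1$. If $p=1$, let $\mathcal F(z)$ be the set of measurable $s$ with $|s|\le1$ and $sz=|z|$. By convexity, $z=Sa$ if and only if
\begin{equation}\label{EL}
-\Delta z+\chi_{\rn\setminus\Omega}\,s=\chi_\Omega\,a\qquad\text{for some }s\in\mathcal F(z).
\end{equation}
Moreover, if $-\Delta u=Qs$ with $s\in\mathcal F(u)$, then $u$ is a solution. For $p=1$ this holds because $u\in W^{2,2}_{loc}$, so that $\Delta u=0$ a.e.\ in $\{u=0\}$. This proves the first claim. For the second, subtract the equations \eqref{EL} and test with $(Tv-T\tilde v)^+$.

$(ii)$: Let $a:=f(v)|_\Omega$. Convexity of $|\cdot|^p$ gives $I(z)-I(v)\le\Phi_a(z)-\Phi_a(v)$ for all $z$. The right-hand side is convex in $z$, vanishes at $z=v$, and is at most $-\frac12\|Tv-v\|^2$ at $z=Tv$.

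$(iii)$: Let $a_n\rightharpoonup a$ in $L^2(\Omega)$. Then $a_n\to a$ in the dual of $D^{1,2}(\rn)$, so \eqref{EL} and the monotonicity of $\mathcal F$ give $\|Sa_n-Sa\|\to0$. Testing \eqref{EL} with $z$ shows that $|Sa_n|_p\to|Sa|_p$. Hence $Sa_n\to Sa$ in $X$. Since $f(v)$ is bounded in $L^2(\Omega)$ when $v$ is bounded in $X$, the compactness follows. If $v_n\to u$ and $Tv_n\to u$, then a subsequence of $f(v_n)$ converges weakly in $L^2(\Omega)$ to the restriction $a$ of an element of $\mathcal F(u)$, and $u=Sa$. As in $(i)$, $u$ is a solution.

$(iv)$: By $(ii)$, $I\le I(v)$ on the polygonal line through $v,Tv,T^2v,\dots$, and $\sum_n\|T^{n+1}v-T^nv\|^2<\infty$. Now apply $(iii)$.
\end{proof}

We keep the notation $v^*$ for any such limit point. By $(i)$, if $u$ is a solution and $v\ge u$, then $v^*\ge u$.

\subsection{The second variation}

Although $I$ is not twice differentiable, it has a second order expansion in directions that avoid the degenerate zeros of a solution $u$. On the open set $\{|u|+|\nabla u|>0\}$ define the measure
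\[
\nu_u:=(p-1)|u|^{p-2}dx\quad\text{if }p>1,\qquad \nu_u:=2|\nabla u|^{-1}\mathcal H^{N-1}|_{\{u=0\}}\quad\text{if }p=1 .
\]

\begin{lemma}\label{lem:second}
Let $u$ be a solution and let $h$ be a Lipschitz function with compact support in $\{|u|+|\nabla u|>0\}$. If $p=1$, assume also that $\supp h\subset\Omega$. Then, as $s\to0$,
\[
I(u+sh)=I(u)+\frac{s^2}2q_u(h)+o(s^2),\qquad q_u(h):=\|h\|^2-\int Qh^2\,d\nu_u .
\]
\end{lemma}

\begin{proof}
\underline{Case $p>1$.} Near each point of $\supp h$, either $|u+sh|$ or a directional derivative of $u+sh$ is bounded below by a positive constant, uniformly for small $s$. So $|u+sh|^{p-2}$ is bounded in $L^q(\supp h)$ for some $q>1$, and it converges to $|u|^{p-2}$ in $L^1(\supp h)$. The claim follows from Taylor's formula with integral remainder.

\underline{Case $p=1$.} The function $|u+sh|-|u|-sh\sgn u$ equals $2(|sh|-|u|)^+$ where $shu<0$, and it vanishes a.e.\ elsewhere. By the coarea formula, its integral is $s^2\int_{\{u=0\}}h^2|\nabla u|^{-1}d\mathcal H^{N-1}+o(s^2)$.
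\end{proof}

\section{The support of the ground state}\label{sec:gs}

\subsection{Asymptotic behavior of solutions as \texorpdfstring{$p\to2^-$}{p to 2}}

Let $G_\lambda$ be the decaying fundamental solution of $-\Delta+\lambda$. An eigenfunction of \eqref{E} satisfies $\psi=2\Lambda G_\Lambda*(\chi_\Omega\psi)$, so it decays exponentially. The next lemma serves for both ground states and nodal solutions.

\begin{lemma}\label{lem:limit}
Let $\eps_n=2-p_n\to0^+$, and let $u_n$ be solutions for $p=p_n$ with $I_{p_n}(u_n)\le-c\,\eps_nL^{-2/\eps_n}$ for some $c,L>0$. Then there are an eigenvalue $\Lambda\in(0,L]$ and a normalized eigenfunction $\psi$ for $\Lambda$ such that, along a subsequence, $\Lambda^{1/\eps_n}u_n\to\psi$ in $H^1(\rn)$, in $L^\infty(\rn)$ and in $C^1_{loc}(\rn)$.
\end{lemma}

\begin{proof}
Put $y_n:=u_n/|u_n|_\infty$ and $\lambda_n:=|u_n|_\infty^{-\eps_n}$, so that $-\Delta y_n=\lambda_nQf_{p_n}(y_n)$. By \eqref{energy}, $|\Omega|\,|u_n|_\infty^{p_n}\ge2cL^{-2/\eps_n}$. Hence $\limsup\lambda_n\le L$. As $|y_n|\le1$, Kato's inequality gives $(-\Delta+\lambda_n)|y_n|\le2\lambda_n\chi_\Omega$, and so
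\[
|y_n|\le2\lambda_nG_{\lambda_n}*\chi_\Omega\le C\lambda_n .
\]
Thus $\lambda_n$ stays away from $0$, and the $y_n$ decay exponentially, uniformly in $n$. By elliptic estimates, along a subsequence, $\lambda_n\to\Lambda\in(0,L]$ and $y_n\to y$ in $C^1_{loc}$, $L^\infty$ and $L^2$, where $y$ is an eigenfunction for $\Lambda$ with $|y|_\infty=1$. Also $\|y_n\|^2=\lambda_n\int Q|y_n|^{p_n}\to\|y\|^2$, so $y_n\to y$ in $H^1$.

Test the equation for $y$ with $y_n$ and the one for $y_n$ with $y$. Since $f_p(t)=t-\eps t\ln|t|+O(\eps^2)$ uniformly on $[-1,1]$, we get
\[
\frac{\Lambda}{\lambda_n}=\frac{\int Qf_{p_n}(y_n)y}{\int Qy_ny}=1-\eps_n(\ell+o(1)),\qquad\ell:=\frac{\int Qy^2\ln|y|}{\int Qy^2}.
\]
Therefore $\Lambda^{1/\eps_n}|u_n|_\infty=(\Lambda/\lambda_n)^{1/\eps_n}\to e^{-\ell}$, and $\psi:=e^{-\ell}y$ is normalized.
\end{proof}

Since $\phi$ is normalized, $\mu\le I(\Lambda_1^{-1/\eps}\phi)=-\frac\eps4\Lambda_1^{-2/\eps}(\|\phi\|^2+o(1))$. Lemma~\ref{lem:limit} and Schauder estimates now give
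\begin{equation}\label{conv}
v_p:=\Lambda_1^{1/\eps}w_p\to\phi\qquad\text{in }C^1_{loc}(\rn)\text{ and in }C^2_{loc}(\rn\setminus\overline\Omega).
\end{equation}
This limit of the ground states was first identified in \cite[Theorem 3.4]{CMSS}.

\subsection{Location of the free boundary}

In the rest of this section we write $r:=|x|$, $\theta:=x/|x|$, $G:=G_{\Lambda_1}$, and
\[
\beta:=\frac2{2-p},\qquad m:=\frac{N-1}2,\qquad g(\xi):=\frac1k\ln\Big(\frac{k^{m+1}}{(2\pi)^m}\int_\Omega e^{k\xi\cdot y}\phi(y)\,dy\Big)\quad\text{for }\xi\in\rn .
\]
The standard expansion of the modified Bessel function, which may be differentiated, gives
\begin{equation}\label{G}
G(x)=\tfrac12(2\pi)^{-m}k^{m-1}r^{-m}e^{-kr}\big(1+O(r^{-1})\big)\qquad\text{as }r\to\infty .
\end{equation}
Since $\phi=2k^2G*(\chi_\Omega\phi)$ and $|x-y|=r-\theta\cdot y+O(r^{-1})$ for $y\in\Omega$, it follows that
\begin{equation}\label{far}
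\frac1k\ln\phi(x)=-r-\frac mk\ln r+g(\theta)+O(r^{-1}).
\end{equation}

\begin{proposition}\label{prop:exp}
The expansion \eqref{exp} holds uniformly on $\partial\{w_p>0\}$.
\end{proposition}

\begin{proof}
Let $Z$ be a smooth function and put $W:=\big(\max\{Z,0\}/\sqrt{\beta(\beta-1)}\big)^\beta$. As $\beta>2$, $W$ is of class $C^2$. Using $\beta(p-1)=\beta-2$ we find
\begin{equation}\label{PZ}
\Delta W-W^{p-1}=W^{p-1}P[Z],\qquad P[Z]:=\frac{Z\Delta Z}{\beta-1}+|\nabla Z|^2-1 .
\end{equation}
Fix $\delta\in(0,1)$. For $2\le r\le2\beta/k$ define
\[
Z_0:=\frac{\beta-\frac12}{k}-r-\frac mk\ln r+\frac{mr}\beta+g(\theta),\qquad Z_\pm:=Z_0\pm(\delta-r^{-1/2}).
\]
In this region $\beta^{-1}=O(r^{-1})$. With constants that depend only on $\Omega$, we have
\begin{gather*}
|\nabla Z_\pm|^2-1=\frac{2m}{kr}-\frac{2m}\beta\mp r^{-3/2}+O(r^{-2}),\\
\Delta Z_\pm=-\frac{2m}r+O(r^{-2}),\qquad\frac{Z_\pm}{\beta-1}=\frac1k-\frac r\beta+O\Big(\frac{\ln r}r\Big).
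\end{gather*}
Hence $P[Z_\pm]=\mp r^{-3/2}+O(r^{-2}\ln r)$.

Choose $r_0\ge2$, independent of $p$, such that $\overline\Omega\subset B_{r_0}$ and $P[Z_+]\le0\le P[Z_-]$ for $r_0\le r\le2\beta/k$. We also require that $r_0^{-1/2}$ and the error in \eqref{far} at $r=r_0$ are at most $\delta/3$ in absolute value. For large $\beta$, the $Z_\pm$ are negative near $r=2\beta/k$. So the associated functions $W_\pm$ extend by zero to $\{r\ge r_0\}$. By \eqref{PZ}, $W_+$ is a supersolution and $W_-$ is a subsolution of $-\Delta W+W^{p-1}=0$ there.

By \eqref{conv}, on the sphere $r=r_0$,
\[
\sqrt{\beta(\beta-1)}\,w_p^{1/\beta}=\frac{\sqrt{\beta(\beta-1)}}k\,v_p^{1/\beta}=\frac{\beta-\frac12+\ln\phi}k+o(1).
\]
Thus $W_-\le w_p\le W_+$ on this sphere for $p$ close to $2$. Testing with $(w_p-W_+)^+$ and $(W_--w_p)^+$ extends these inequalities to $\{r\ge r_0\}$. Moreover, $w_p>0$ on $\overline{B_{r_0}}$ by \eqref{conv}.

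It follows that every $x\in\partial\{w_p>0\}$ satisfies $r_0<r<2\beta/k$ and $Z_-(x)\le0\le Z_+(x)$. Hence $|Z_0(x)|\le\delta$. This gives first $r=\beta/k+O(\ln\beta)$, and then
\[
\Big|kr-\Big(\beta-\frac12-m\ln\frac\beta k+m+kg(\theta)\Big)\Big|\le k\delta+o(1).
\]
As $\delta$ is arbitrary, this is \eqref{exp}.
\end{proof}

\subsection{Convexity and smoothness}

We use two known results.
\begin{itemize}
\item[(A)] Let $D\subset\subset D'$ be smooth bounded convex domains, let $t>0$, and let $F$ be continuous and nondecreasing with $F(0)=0$. Let $v$ solve $\Delta v=F(v)$ in $D'\setminus\overline D$, with $v=t$ on $\partial D$ and $v=0$ on $\partial D'$. Then $\overline D\cup\{v\ge\tau\}$ is convex for $0<\tau<t$ \cite{CS}. (The case of smooth $F$ implies the general one, because $v$ depends continuously on $F$ in the uniform norm.)
\item[(B)] Let $v\ge0$ solve $\Delta v=v^{p-1}$ in an open set, with $1<p<2$. Near any point of $\partial\{v>0\}$ at which $\{v=0\}$ has positive density, the free boundary is of class $C^{1,\alpha}$ \cite{AP}, and therefore $C^\infty$ \cite{RR}; see also \cite{WY,CT}.
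\end{itemize}

\begin{proposition}\label{prop:convex}
For $p$ close to $2$, the set $\{w_p>0\}$ is convex and has a $C^\infty$ boundary.
\end{proposition}

\begin{proof}
By \eqref{G}, uniformly for $y\in\Omega$,
\[
\nabla\ln G(x-y)=-k\theta+O(r^{-1}),\qquad D^2\ln G(x-y)=-\frac kr(\mathrm{Id}-\theta\otimes\theta)+O(r^{-2}).
\]
Consider the probability measure on $\Omega$ proportional to $G(x-y)\phi(y)\,dy$. Then $\nabla\ln\phi(x)$ is the mean of the first quantity. Likewise, $D^2\ln\phi(x)$ is the mean of the second plus the covariance of the first, and this covariance is $O(r^{-2})$. So $\ln\phi$ obeys the same two expansions. Hence there is $r_1$, with $\overline\Omega\subset B_{r_1}$, such that for $r\ge r_1$ we have $\partial_r\phi<0$ and $D^2\phi$ is negative definite on $(\nabla\phi)^\perp$.

Fix $t>0$ with $\phi>t$ on $\overline{B_{r_1}}$, and $r_2>r_1$ with $\phi<t$ on $\partial B_{r_2}$. By \eqref{conv}, for $p$ close to $2$, $v_p$ has all these properties in $\overline{B_{r_2}}$. Thus $D:=\{v_p>t\}\cap B_{r_2}$ is bounded by a smooth radial graph with positive principal curvatures. So $D$ is convex, and it contains $\overline\Omega$.

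Apply (A) to $v_p$, with a ball $D'$ containing its support. It shows that $\{w_p>0\}$ is an increasing union of convex sets, hence convex. Its complement then has density at least $\frac12$ at each boundary point, and (B) applies.
\end{proof}

\subsection{Deviation from a ball}

Note that $d(\Omega)=\min_z\osc_{|\theta|=1}(g(\theta)-z\cdot\theta)$, and that this number does not change when $\Omega$ is translated.

\begin{proposition}\label{prop:width}
One has $d_p\to d(\Omega)$. If $\Omega\subset B_R(0)$, then $d(\Omega)<R$, and the ratio $d(\Omega)/R$ can be arbitrarily close to $1$.
\end{proposition}

\begin{proof}
By Propositions~\ref{prop:exp} and~\ref{prop:convex}, the free boundary is a radial graph $r=\rho_p+g(\theta)+o(1)$, with constants $\rho_p\to\infty$. For $z$ in a bounded set, the oscillation of $|x-z|$ on this graph converges uniformly to $\osc(g(\theta)-z\cdot\theta)$. For any $z\ne0$, the two points with $\theta=\pm z/|z|$ show that the oscillation is at least $2\min\{|z|,\rho_p\}-C$. Hence $d_p\to d(\Omega)$.

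Let $\Omega\subset B_R(0)$. The function $g$ is convex on $\rn$. Also $|\nabla g|<R$, because $\nabla g(\xi)$ is the barycenter of a probability measure on $\Omega$. Let $b$ minimize $g(\xi)+\frac R2|\xi|^2$, so that $\nabla g(b)=-Rb$ and $|b|<1$. For $|\theta|=1$ and $t:=|\theta-b|$ we have $2b\cdot(\theta-b)=1-|b|^2-t^2$. Therefore
\[
0\le g(\theta)-g(b)+Rb\cdot(\theta-b)<Rt+\frac R2(1-|b|^2-t^2)\le R .
\]
Taking $z=-Rb$ gives $d(\Omega)<R$.

Finally, let $\Omega=B_\eta(e_1)\cup B_\eta(-e_1)\subset B_{1+\eta}(0)$. From $\|\phi\|^2\le k^2\int_\Omega\phi^2\le Ck^2\eta^2\|\phi\|^2$ we see that $k\to\infty$ as $\eta\to0$. Since $\phi$ is even, $g$ is even and $g(e_1)-g(0)\ge1-\eta-k^{-1}\ln2$. Also $g(e_2)-g(0)\le\eta$. Averaging over $\pm e_1$ and over $\pm e_2$ removes $z$ and gives $d(\Omega)\ge g(e_1)-g(e_2)\ge1-o(1)$.
\end{proof}

The next proof imitates the comparison argument for the uniqueness of quadrature domains; see \cite{Sa}.

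\begin{proposition}\label{prop:rigid}
Let $\rn\setminus\overline\Omega$ be connected. Then $d(\Omega)=0$ if and only if $\Omega$ is a ball.
\end{proposition}

\begin{proof}
If $\Omega$ is a ball, then $\phi$ is radial about its center and $d(\Omega)=0$.

Conversely, let $d(\Omega)=0$. After a translation, $g$ is constant on the unit sphere. By \eqref{G} and \eqref{far}, $\phi-cG=o(G)$ at infinity for some $c>0$. For large $r$, each spherical harmonic coefficient of $\phi-cG$ is a multiple of $r^{1-N/2}K_\nu(kr)$, with $K_\nu$ a modified Bessel function. Such a function is comparable to $G$, so all the coefficients vanish. By analyticity, $\phi=cG$ in $\rn\setminus(\overline\Omega\cup\{0\})$. As $\phi$ is bounded, $0\in\Omega$.

By scaling, there is a ball $B$ centered at $0$ for which \eqref{E}, with $B$ in place of $\Omega$, has first eigenvalue $k^2$. Let $\phi_B$ be its first eigenfunction, scaled so that $\phi_B=cG$ outside $B$. The function $r^{N-1}(G\phi_B'-G'\phi_B)$ vanishes on $\partial B$ and has derivative $-2k^2r^{N-1}G\phi_B<0$ inside. So $\phi_B/G$ increases with $r$ in $B$, and $\phi_B\le cG$ everywhere.

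Let $v:=\phi-\phi_B$. Then $v\ge0$ outside $\Omega$. In $\Omega$ we have $-\Delta v\ge k^2v$, that is, $\operatorname{div}(\phi^2\nabla(v/\phi))\le0$. Hence $v\ge0$ in $\rn$. In $\rn\setminus\overline B$ we have $-\Delta v+k^2v=2k^2\chi_\Omega\phi\ge0$, and $v$ vanishes for large $r$. By the strong maximum principle, $v=0$ outside $B$, so $\Omega\subset B$. Testing the equations for $\phi$ and $\phi_B$ against each other gives $\int_{B\setminus\Omega}\phi\phi_B=0$. As $\Omega$ is smooth, $\Omega=B$.
\end{proof}

\section{Nodal solutions}\label{sec:nod}

\subsection{A mountain pass solution}

If $\Omega$ is disconnected, there may be nonnegative solutions other than $0$ and $w$. We first show that they cannot be the passes between $w$ and $-w$.

\begin{lemma}\label{lem:local}
Let $u\ne w$ be a nonnegative solution and let $c:=I(u)$. Then every $v$ close enough to $u$ in $X$ with $I(v)<c$ belongs to $\cC^+(c)$.
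\end{lemma}

\begin{proof}
By (F2), $u$ vanishes on a ball $B\subset\subset\Omega$. Let $H:=H^1_0(B)$. For $y\in H$,
\[
I(u+y)=c+J(y),\qquad J(y):=\tfrac12\|y\|^2-\tfrac1p|y|_p^p .
\]
The set $\{J<0\}$ meets each ray from $0$ in an open initial segment, whose length depends continuously on the ray. So it is connected. It contains nonnegative functions, and (F3) gives
\begin{equation}\label{J}
u+\{J<0\}\subset\cC^+(c).
\end{equation}

Suppose that $v_n\to u$, $I(v_n)<c$ and $v_n\notin\cC^+(c)$. Let $\cO_n$ be the component of $v_n$ in $(v_n+H)\cap\{I<c\}$. It is disjoint from $\cC^+(c)$. For $z\in v_n+H$, let $T_Bz\in v_n+H$ solve $-\Delta T_Bz=f(z)$ in $B$. This map sends bounded sets to relatively compact sets and satisfies Lemma~\ref{lem:T}$(ii)$, with the same proof. In particular, $T_B\cO_n\subset\cO_n$. Applying $T_B$ to a minimizing sequence, we see that $I$ attains its infimum over $\cO_n$ at some $z_n\in\cO_n$. Then $z_n$ is a local minimizer of $I$ on $v_n+H$, and $-\Delta z_n=f(z_n)$ in $B$.

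The functions $y_n:=z_n-v_n$ are bounded in $H$ and solve $-\Delta y_n=f(z_n)+\Delta v_n$ in $B$. Here $f(z_n)$ is bounded in $L^2(B)$ and $\Delta v_n\to0$ in $H^{-1}(B)$. So $y_n\to y$ in $H$ along a subsequence, and testing with $y_n$ gives $\|y\|^2=|y|_p^p$. If $y\ne0$, then $J(y)<0$, and \eqref{J} puts $z_n$ in $\cC^+(c)$ for large $n$, which is false. Thus $z_n\to0$ in $H^1(B)$ and, by elliptic estimates, in $C^1_{loc}(B)$.

Fix a ball $B'\subset\subset B$, a function $\zeta\in C_c^\infty(B)$ with $\zeta=1$ on $B'$, and numbers $\eta_n\to0^+$ with $|z_n|+|\nabla z_n|\le\eta_n$ on $\overline{B'}$. For fixed $n$ and small $s>0$ we have $I(z_n+s\zeta)+I(z_n-s\zeta)\ge2I(z_n)$. Since $|\cdot|^p$ is convex, this implies
\begin{equation}\label{diff}
s^2\|\zeta\|^2\ge\frac1p\int_{B'}\big(|z_n+s|^p+|z_n-s|^p-2|z_n|^p\big).
\end{equation}

\underline{Case $p>1$.} The right-hand side is at least $(p-1)|B'|s^2(\eta_n+s)^{p-2}$. Dividing by $s^2$, and letting $s\to0$ and then $n\to\infty$, we reach a contradiction.

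\underline{Case $p=1$.} The right-hand side equals $2\int_{B'}(s-|z_n|)^+$, so \eqref{diff} forces $z_n\ne0$ a.e.\ in $B'$. Also $\int_{B'}\sgn z_n=-\int_{\partial B'}\partial_\nu z_n\to0$. Hence, for large $n$ and all sufficiently small $|t|$, each of the sets $\{z_n>t\}$ and $\{z_n<t\}$ fills at least a third of $B'$. By the relative isoperimetric inequality, the perimeter of $\{z_n>t\}$ in $B'$ is then at least some $\kappa=\kappa(B')>0$. For small $s$, the coarea formula gives
\[
\eta_n\int_{B'}(s-|z_n|)^+\ge\int_{B'}(s-|z_n|)^+|\nabla z_n|\ge\kappa s^2 .
\]
So $\eta_n\|\zeta\|^2\ge2\kappa$, again a contradiction.
\end{proof}

\begin{theorem}\label{thm:mp}
For every $p\in[1,2)$ one has $\mu<c_{mp}$, and $I$ has a sign-changing critical point at the level $c_{mp}$. In particular, $c_{nod}\le c_{mp}$.
\end{theorem}

\begin{proof}
A minimizer $u$ of $I$ satisfies $|u|=w$, so $u=\pm w$ on each component of $\Omega$. Since $u=Tu$ is determined by $u|_\Omega$, there are finitely many minimizers. If $I(v_n)\to\mu$, then Lemma~\ref{lem:T} shows that $\|Tv_n-v_n\|\to0$ and that a subsequence of $(Tv_n)$ converges to a minimizer. Hence $\inf\{I(v):\|v-w\|=\rho\}>\mu$ for small $\rho>0$, and $c:=c_{mp}>\mu$.

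Let $\cK$ be the finite, possibly empty, set of nonnegative solutions at the level $c$. It is disjoint from $-\cK$, as $c<0$. Let $\cO$ be the union of $\cC^+(c)$ and of the open balls of radius $\rho$ in $X$ around the points of $\cK$. If $\rho$ is small, Lemma~\ref{lem:local} gives $\overline\cO\cap\{I<c\}=\cC^+(c)$. So $\partial\cO$ lies in $\{I\ge c\}$ and separates $w$ from $-w$.

Clearly $\partial\cO\cap\cK=\emptyset$. Near $-\cK$, the set $\{I<c\}$ lies in $\cC^-(c)$, which is disjoint from $\cC^+(c)$. So $\partial\cO\cap(-\cK)=\emptyset$ as well, for small $\rho$.

The Ghoussoub--Preiss theorem \cite{GP} (see \cite{CDR} for locally Lipschitz functionals) states that, under the Palais--Smale condition at the mountain pass level $c$, every closed subset of $\{I\ge c\}$ that separates the two endpoints contains a critical point at the level $c$. By (F4), it applies to $\partial\cO$. The resulting critical point is not in $\cK\cup(-\cK)$, so it changes sign.
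\end{proof}

\subsection{A least energy nodal solution}

\begin{theorem}\label{thm:nod}
For every $p\in[1,2)$, the level $c_{nod}$ is attained by a nodal solution.
\end{theorem}

\begin{proof}
Let $u_n$ be nodal solutions with $I(u_n)\to c:=c_{nod}$. By Lemma~\ref{lem:T}$(iii)$ and (F1), a subsequence converges to a solution $u$, in $X$ and uniformly on $\overline\Omega$. Suppose that $u$ has one sign, say $u\ge0$. If $u=w$, then for large $n$ we have $u_n>0$ in $\Omega$, and so $u_n\ge0$ in $\rn$, which is false. Hence $u\ne w$, and $u$ vanishes on a ball $B\subset\subset\Omega$.

Let $\lambda$ and $\zeta>0$ be the first Dirichlet eigenvalue and eigenfunction of $-\Delta$ in $B$, and extend $\zeta$ by zero. For small $s>0$ we have $f(s\zeta)\ge\lambda s\zeta$, and $v:=u-s\zeta$ lies in $\cC^+(c)$ by Lemma~\ref{lem:local}. Since $v\le u$, all iterates satisfy $T^jv\le u=0$ on $\overline B$. If $T^jv\le-s\zeta$ in $B$, then
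\[
-\Delta T^{j+1}v\le-f(s\zeta)\le-\Delta(-s\zeta)\quad\text{in }B,
\]
and so $T^{j+1}v\le-s\zeta$ in $B$. By induction, $v^*<0$ in $B$. As $I(v^*)<c_{nod}$, it follows that $v^*\le0$ in $\rn$. By (F3), $v^*\in\cC^+(c)\cap\cC^-(c)$. Thus $c_{mp}<c_{nod}$, contradicting Theorem~\ref{thm:mp}.
\end{proof}

\subsection{Asymptotic behavior of nodal solutions as \texorpdfstring{$p\to2^-$}{p to 2}}

The normalized second eigenfunctions form a compact subset of $E_2$. Let $M$ be the maximum of $\|\cdot\|$ on this set, and put
\[
q(h):=\|h\|^2-\Lambda_2\int Qh^2 .
\]

\begin{lemma}\label{lem:upper}
As $p\to2^-$, $c_{mp}\le-\frac\eps4\Lambda_2^{-2/\eps}(M^2+o(1))$.
\end{lemma}

\begin{proof}
Let $\psi\in E_2$ be normalized with $\|\psi\|=M$. For $|s|\le\frac\pi2$ set $v_s:=\psi\cos s+M\|\phi\|^{-1}\phi\sin s$. By orthogonality, $\|v_s\|=M$. Since the eigenfunctions are bounded and decay exponentially, we have, uniformly in $s$,
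\[
\frac{\Lambda_2}{M^2}\int Q|v_s|^p=1+\Big(\frac{\Lambda_2}{\Lambda_1}-1\Big)\sin^2s-\eps\,\frac{\Lambda_2}{M^2}\int Qv_s^2\ln|v_s|+O(\eps^2).
\]
The last integral is continuous in $s$ and vanishes at $s=0$. So the right-hand side is at least $1-o(\eps)$, uniformly in $s$. Therefore
\[
t_s:=\Big(M^{-2}\int Q|v_s|^p\Big)^{1/\eps}\ge\Lambda_2^{-1/\eps}(1-o(1)),\qquad I(t_sv_s)=-\frac\eps{2p}M^2t_s^2 .
\]
The path $s\mapsto t_sv_s$ joins a negative function to a positive one. By (F3), it extends to a path from $-w$ to $w$ with the same maximal energy.
\end{proof}

\begin{theorem}\label{thm:p2}
Statement 3 of Theorem~\ref{thm:main} holds.
\end{theorem}

\begin{proof}
Let $p_n\to2^-$ and let $u_n$ be nodal solutions with energy at most $c_{mp}$. By Lemma~\ref{lem:upper}, Lemma~\ref{lem:limit} applies with $L=\Lambda_2$. If $\Lambda=\Lambda_1$, then for large $n$ the function $u_n$ has one sign in $\Omega$, hence in $\rn$, which is false. So, along a subsequence, $v_n:=\Lambda_2^{1/\eps_n}u_n$ converges to a normalized $\psi\in E_2$. By \eqref{energy} and Lemma~\ref{lem:upper}, $\|\psi\|\ge M$, so $\|\psi\|=M$.

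Now let the $u_n$ be least energy nodal solutions. It remains to prove that $c_{mp}\le I_{p_n}(u_n)$ for large $n$ in the subsequence. Let $K$ be a compact subset of $\{|\psi|+|\nabla\psi|>0\}$. By the $C^1$ convergence, for large $n$ we have $|v_n|+|\nabla v_n|>0$ on $K$, and $|v_n|^{-1/2}$ is bounded in $L^1(K)$. Hence
\begin{equation}\label{pot}
|v_n|^{-\eps_n}\to1\qquad\text{in }L^t(K)\text{ for every }t<\infty .
\end{equation}

Since $\psi$ changes sign, Hopf's lemma gives a point $x_0$ with $\psi(x_0)=0\ne\nabla\psi(x_0)$. Let $\zeta\ge0$ be smooth, supported in a small ball around $x_0$, with $\zeta(x_0)>0$. Then $q(|\psi|)=0$, and integration by parts gives
\[
q(|\psi|+\eta\zeta)=-4\eta\int_{\{\psi=0\}}|\nabla\psi|\,\zeta\,d\mathcal H^{N-1}+\eta^2q(\zeta)<0
\]
for small $\eta>0$. So $h:=(|\psi|-\tau)^++\eta\zeta\ge0$ satisfies $q(h)<0$ for small $\tau>0$. It is Lipschitz and has compact support in $\{|\psi|+|\nabla\psi|>0\}$. As $|u_n|^{p_n-2}=\Lambda_2|v_n|^{-\eps_n}$, \eqref{pot} yields $q_{u_n}(h)\to q(h)<0$.

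Fix a large $n$. By Lemma~\ref{lem:second}, there is $s_0>0$ with $I(u_n+sh)<c_{nod}$ for $0<|s|\le s_0$. The solution $(u_n+s_0h)^*$ has energy below $c_{nod}$ and lies above $u_n$, so it is nonnegative. Thus $u_n+s_0h\in\cC^+(c_{nod})$, and in the same way $u_n-s_0h\in\cC^-(c_{nod})$. On the segment between these two points $I\le c_{nod}$. Hence $c_{mp}\le c_{nod}$.
\end{proof}

\subsection{Mountain pass and least energy solutions in balls and annuli}

In this subsection $p\in[1,2)$, and $\Omega$ is a ball or an annulus centered at $0$. Then $w$ is radial, and by (F2) every solution other than $0$ and $\pm w$ is nodal. If $u\le z$ are solutions, then $z-u$ is superharmonic in $\Omega$, and its gradient vanishes at its zeros. So the strong maximum principle, Hopf's lemma and Lemma~\ref{lem:T}$(i)$ give
\begin{equation}\label{strict}
\text{either}\quad u=z\ \text{ in }\rn\qquad\text{or}\qquad u<z\ \text{ on }\overline\Omega .
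\end{equation}

We begin with radial solutions, using the test function of Aftalion and Pacella \cite{AfP}.

\begin{lemma}\label{lem:radial}
Let $u$ be zero or a radial nodal solution. There is a Lipschitz function $h\ge0$, with compact support in $\Omega\cap\{x_1\ge0\}$, such that $I(u+sh)<I(u)$ for all small $s\ne0$.
\end{lemma}

\begin{proof}
For $u=0$ any nonzero $h$ of this kind will do. Let $u=u(r)$ be nodal. Outside $\overline\Omega$, $|u|$ is strictly subharmonic where $u\ne0$. By the maximum principle and Hopf's lemma, the maximum and the minimum of $u$ are attained in $\Omega$. Let $0\le r_1<r_2$ be radii at which these two values are attained, in some order. Choose $r_3>r_2$ such that $A:=\{r_1\le|x|\le r_3\}\subset\Omega$ and $u\ne0$ on $[r_2,r_3]$. In $\Omega$, the quantity $\frac12(u')^2+\frac1p|u|^p$ is nonincreasing in $r$. Hence $|u|+|\nabla u|>0$ on $A$.

A radial function with bounded Laplacian has bounded second derivatives. So $\xi:=\partial_1u=u'(r)x_1/r$ is Lipschitz. Near $A$ it solves $-\Delta\xi=\partial_1(f(u))=\xi\nu_u$. It vanishes on the boundary of $D:=\{r_1<|x|<r_2,\ x_1>0\}$. Thus $h_0:=\xi\chi_D$ is Lipschitz and $q_u(h_0)=0$.

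Let $\zeta\ge0$ be smooth, supported in a small ball around $r_2e_1$, and positive at that point. Integration by parts gives
\[
q_u(h_0+\tau\zeta)=2\tau\,u''(r_2)\int_{\{|x|=r_2\}}\frac{x_1}{r_2}\,\zeta\,d\mathcal H^{N-1}+\tau^2q_u(\zeta).
\]
Since $u''(r_2)=-f(u(r_2))\ne0$, this is negative for a suitable $\tau$. Now apply Lemma~\ref{lem:second} to $h:=|h_0+\tau\zeta|$.
\end{proof}

\begin{proposition}\label{prop:order}
If $u\le z$ are solutions, both different from $\pm w$, then $u=z$.
\end{proposition}

\begin{proof}
Suppose that $u\ne z$. The set $\Sigma:=\{\gamma\in SO(N):u\circ\gamma\le z\}$ is closed and contains the identity. Let $\gamma\in\Sigma$. Then $u\circ\gamma\ne z$, because $\int u\circ\gamma=\int u<\int z$. By \eqref{strict}, $u\circ\gamma<z$ on $\overline\Omega$. This persists for nearby rotations, which then belong to $\Sigma$ by Lemma~\ref{lem:T}$(i)$. So $\Sigma$ is open, and $\Sigma=SO(N)$. In other words,
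\[
\overline u(x):=\max_{|x'|=|x|}u(x')\ \le\ \min_{|x'|=|x|}z(x')=:\underline z(x).
\]
Both functions are Lipschitz with compact support. The set
\[
\mathcal Y:=\{v\in X:\overline u\le v\le\underline z\}=\{v\in X:u\circ\gamma\le v\le z\circ\gamma\text{ for all }\gamma\in SO(N)\}
\]
is nonempty, closed and convex. It is invariant under $T$, under rotations, and under taking maxima and minima of two elements. By the direct method, $I$ has a minimizer $y$ on $\mathcal Y$. By Lemma~\ref{lem:T}$(ii)$, every such minimizer is a solution.

For $\gamma\in SO(N)$ we have
\[
I(\max\{y,y\circ\gamma\})+I(\min\{y,y\circ\gamma\})=2I(y).
\]
So $\max\{y,y\circ\gamma\}$ is also a minimizer, hence a solution above $y$. It cannot exceed $y$ everywhere in $\Omega$, since $\int_\Omega(y\circ\gamma-y)=0$. By \eqref{strict}, $y\circ\gamma\le y$. As $\gamma$ is arbitrary, $y$ is radial.

If $y=w$, then $z\ge w$, so $z=w$ by (F2), which is excluded. Likewise $y\ne-w$. Thus Lemma~\ref{lem:radial} applies to $y$ and provides a function $h$. If $y\ne u$, then $y>\overline u$ on $\overline\Omega$, by \eqref{strict} and because $y$ is radial. So $y-sh\in\mathcal Y$ for small $s>0$. If $y=u$, then $y\ne z$, and in the same way $y+sh\in\mathcal Y$. Both cases contradict the minimality of $y$.
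\end{proof}

\begin{proposition}\label{prop:pass}
Every nodal solution $u$ lies in the closure of $\cC^+(I(u))$ and in the closure of $\cC^-(I(u))$. In particular, $I(u)\ge c_{mp}$.
\end{proposition}

\begin{proof}
Since $I$ is even, it is enough to treat $\cC^+$. If $v\ge u$ and $I(v)<I(u)$, then $v^*=w$ by Proposition~\ref{prop:order}, so $v\in\cC^+(I(u))$. We therefore need such functions $v$ arbitrarily close to $u$. If $u$ is radial, Lemma~\ref{lem:radial} provides them.

If $u$ is not radial, there are rotations $\gamma_n\to\mathrm{Id}$ with $u\circ\gamma_n\ne u$. Then $z_n:=\max\{u,u\circ\gamma_n\}\to u$ in $X$, and $z_n\ne u$ because $\int u\circ\gamma_n=\int u$. The solution $z_n^*$ lies above $u$ and above $u\circ\gamma_n$. So it differs from $u$, and $z_n^*=w$ by Proposition~\ref{prop:order}.

Fix $0<\rho<\|w-u\|_X$. For large $n$, the polygonal line through $z_n,Tz_n,T^2z_n,\dots$ contains a point $y_n$ with
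\[
\|y_n-u\|_X=\rho,\qquad y_n\ge u,\qquad I(y_n)\le I(z_n).
\]
By Lemma~\ref{lem:T}$(iii)$, the vertices of all these lines lie in one compact set, and its closed convex hull is compact. So a subsequence of $(y_n)$ converges to some $y\ge u$ with $\|y-u\|_X=\rho$ and $I(y)\le I(u)$.

As $y\notin\{u,w\}$, Proposition~\ref{prop:order} shows that $y$ is not a solution. By Lemma~\ref{lem:T}, for small $t>0$ the function $v:=y+t(Ty-y)$ satisfies $v\ge u$, $I(v)<I(u)$ and $\|v-u\|_X<2\rho$. Since $\rho$ is arbitrarily small, the proof is complete.
\end{proof}

\begin{theorem}\label{thm:ball}
One has $c_{nod}=c_{mp}$, and the least energy nodal solutions are exactly the critical points at this level. They are nonradial and foliated Schwarz symmetric.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:mp} and Proposition~\ref{prop:pass} give $c_{nod}=c_{mp}=:c$. Critical points at this level are nodal, because $\mu<c<0$. The sets $\cC^\pm:=\cC^\pm(c)$ are disjoint, and every least energy nodal solution $u$ belongs to $\mathcal P:=\overline{\cC^+}\cap\overline{\cC^-}$.

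Every $y\in\mathcal P$ is a critical point. Otherwise the generalized derivative of $I$ at $y$ is negative in some direction $h$. Then there is $\delta>0$ such that $I(v+th)\le I(v)-\delta t$ for $\|v-y\|_X<\delta$ and $0\le t\le\delta$. So $y+\delta h$ lies in $\{I<c\}$ and in the closures of two different components of this open set, which is impossible.

Suppose that $u$ is radial. Take $h$ from Lemma~\ref{lem:radial} and let $\tilde h$ be its reflection across $\{x_1=0\}$. Since $h\tilde h=0$, there is $s_0>0$ such that
\[
I(u+sh-t\tilde h)=I(u+sh)+I(u-t\tilde h)-I(u)<c\qquad\text{for }(s,t)\in[0,s_0]^2\setminus\{(0,0)\}.
\]
This connects $u+s_0h\in\cC^+$ to $u-s_0\tilde h\in\cC^-$ within $\{I<c\}$, a contradiction.

For the symmetry we use polarization, as in \cite{BWW}. Let $H$ be an open half-space with $0\in\partial H$, and let $\sigma$ be the reflection across $\partial H$. Define $v^H:=\max\{v,v\circ\sigma\}$ in $H$ and $v^H:=\min\{v,v\circ\sigma\}$ outside $H$. The map $v\mapsto v^H$ is continuous on $X$, preserves $I$ and fixes $\pm w$. So it maps each of $\cC^+$, $\cC^-$ and $\mathcal P$ into itself, and $u^H$ is a solution.

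The function $u^H-u=(u\circ\sigma-u)^+$ is then superharmonic in the connected set $\Omega\cap H$. So it is either zero or positive there. Hence $u^H=u$ or $u^H=u\circ\sigma$ in $\Omega$, and thus in $\rn$ by Lemma~\ref{lem:T}$(i)$. A continuous function with this property for every such $H$ is foliated Schwarz symmetric; see \cite{Br} and \cite[Section 2]{We}.
\end{proof}

\begin{remark}
For $p=1$, the infimum defining $c_{nod}$ in \cite{CSS} is taken over the nodal critical points only. By Theorem~\ref{thm:ball}, both definitions give the same level and the same least energy nodal solutions in balls and annuli.
\end{remark}

\begin{remark}\label{rem:dir}
Theorem~\ref{thm:ball} also holds for $-\Delta u=|u|^{p-2}u$, $u\in H^1_0(\Omega)$, in a ball or an annulus, with $1<p<2$. Take $X=H_0^1(\Omega)$ and $Tv=(-\Delta)^{-1}f(v)$. Read ``$u<z$ on $\overline\Omega$'' as saying that $z-u$ lies in the interior of the positive cone of $\{v\in C^1(\overline\Omega):v|_{\partial\Omega}=0\}$. Use \cite[Sections 2 and 4]{BMPTW} in place of (F2) and Theorem~\ref{thm:mp}. The proofs above are otherwise unchanged.
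\end{remark}

\begin{proposition}\label{prop:unique}
For $p$ close to $2$, exactly one least energy nodal solution is foliated Schwarz symmetric about $e_1$. It is odd in $x_1$.
\end{proposition}

\begin{proof}
We first describe $E_2$. Since $\phi$ is radial, \eqref{L2} gives $q\ge0$ on the functions that are odd in $x_1$. The spherical harmonic components of an element of $E_2$ lie in $E_2$. There is no radial component: otherwise the proof of Lemma~\ref{lem:radial}, with $f(t)=\Lambda_2t$, gives $h$ supported in $\{x_1\ge0\}$ with $q(h)<0$, and we may extend $h$ oddly. There is no component $a(r)Y(x/r)$ of degree at least $2$, since it would give $q(a(r)x_1/r)<0$. If $a(r)x_1/r\in E_2\setminus\{0\}$, then $|a(r)|x_1/r\in E_2$ by \eqref{L2}, so $a$ has no zeros in $(0,\infty)$ by the strong maximum principle. Hence
\[
E_2=\{a(r)\,x\cdot e/r:e\in\rn\}\quad\text{for a single function }a>0 .
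\]
Let $\psi$ be the positive multiple of $a(r)x_1/r$ with $\|\psi\|=M$. By Hopf's lemma, $|\psi|+|\nabla\psi|>0$ in $\rn$.

Suppose that, for some $p_n\to2^-$, there are two different least energy nodal solutions $u_n$ and $\tilde u_n$, both foliated Schwarz symmetric about $e_1$. By Theorem~\ref{thm:p2}, $v_n:=\Lambda_2^{1/\eps_n}u_n$ and $\tilde v_n:=\Lambda_2^{1/\eps_n}\tilde u_n$ both converge to $\psi$. The function $y_n:=(v_n-\tilde v_n)/\|v_n-\tilde v_n\|$ solves
\[
-\Delta y_n=\Lambda_2QV_ny_n,\qquad V_n:=(p_n-1)\int_0^1|sv_n+(1-s)\tilde v_n|^{-\eps_n}\,ds,
\]
with $V_ny_n:=0$ where $y_n=0$. We have $V_n\ge\frac12$ for large $n$, and $V_n\to1$ in $L^t_{loc}(\rn)$ for all $t<\infty$, as in \eqref{pot}. The identity
\[
1+\Lambda_2\int_{\rn\setminus\Omega}V_ny_n^2=\Lambda_2\int_\Omega V_ny_n^2
\]
shows that $(y_n)$ is bounded in $H^1(\rn)$ and that any weak limit point $y$ is nonzero. This limit lies in $E_2$ and is axially symmetric about $e_1$, so it is a multiple of $\psi$. On the other hand, $\|v_n\|=\|\tilde v_n\|$ by \eqref{energy}. So $\int\nabla y_n\cdot\nabla(v_n+\tilde v_n)=0$, and $\int\nabla y\cdot\nabla\psi=0$ in the limit. This is a contradiction.

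Existence follows from Theorem~\ref{thm:ball}. If $u$ is this solution, then $-u(-x_1,x_2,\dots,x_N)$ has the same properties, so it equals $u$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statement 1 combines Propositions~\ref{prop:exp} and~\ref{prop:convex}. Theorems~\ref{thm:mp} and~\ref{thm:nod} give statement 2. Statement 3 is Theorem~\ref{thm:p2}, and statement 4 is part of Theorem~\ref{thm:ball}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
Proposition~\ref{prop:width} gives the limit and statement 1. Statement 2 is Proposition~\ref{prop:rigid}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radial}]
Statement 1 is Proposition~\ref{prop:order}, and statement 2 is part of Theorem~\ref{thm:ball}. Statement 3 follows from statement 2 and Proposition~\ref{prop:unique}.
\end{proof}

\end{document}
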